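\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fl}[1]{\mathsf{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\acc}{\mathrm{acc}}

\begin{document}

\title{Undecidability of Recognizing a Robust Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the problem of recognizing the Nash equilibria of a finite game
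  that are robust to incomplete information, the refinement introduced by Kajii
  and Morris. We prove that this problem is undecidable, already for a pure
  equilibrium of a symmetric two-player game with a fixed number of actions. It
  is likewise undecidable whether such a game has any robust equilibrium.
  Moreover, the games in which a given action pair is robust do not form a
  semialgebraic set. Hence no finite system of polynomial inequalities, with or
  without auxiliary variables, characterizes robustness. The proofs rest on a
  rigidity lemma for type spaces, by which the players can use cheap talk to
  stop contagion in every type space that does not resemble a long path.
\end{abstract}

\section{Introduction}

The classical refinements of Nash equilibrium ask that an equilibrium withstand
a small probability of mistakes~\cite{Selten75,Myerson78,vanDamme84}. A long
line of work has shown that this requirement is computationally
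cheap~\cite{MiltersenS10,Sorensen12,HansenL18,Etessami21}. Hansen and
Lund~\cite{HansenL21} proved that a quasi-proper equilibrium of an extensive
form game is $\mathrm{PPAD}$-complete to compute for two players and
$\mathrm{FIXP}_a$-complete to approximate for more players, exactly like a Nash
equilibrium. Zhang et al.~\cite{Zhang26} recently obtained the same
classification for normal-form proper equilibria. Recognizing a refined
equilibrium can be $\mathrm{NP}$-hard or
$\exists\mathbb{R}$-complete~\cite{HansenMS10,HansenL18,Hansen19}, but for all
of these refinements it is decidable. The reason is that the mistakes are
described by finitely many real numbers, so that the refinement is definable in
the first-order theory of the reals~\cite{BlumeZ94}. The same fact gives an
effective bound on how small the mistakes must be, and this bound drives the
multi-player result of~\cite{HansenL21}.

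These refinements do not allow the players to have private information about
when mistakes occur. Rubinstein's electronic mail game~\cite{Rubinstein89} shows
that such information matters. An unlikely event changes the action of a player
who suspects it, then of a player who suspects that suspicion, and so on. This
process is called \emph{contagion}. Kajii and Morris~\cite{KajiiM97} therefore
call an equilibrium \emph{robust to incomplete information} if it approximately
survives under every information structure in which, with high prior
probability, all players know that their payoffs are those of the given game.
They showed that even a strict equilibrium that is the only Nash equilibrium of
its game can fail this test.

Determining which equilibria are robust has been the central problem of the
subject ever since. Sufficient conditions are known in terms of correlated
equilibria and $p$-dominance~\cite{KajiiM97} and in terms of
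potentials~\cite{Ui01,MorrisU05}. Oyama and Takahashi~\cite{OyamaT20} gave an
exact characterization for the extreme action profiles of generic binary-action
supermodular games. No characterization has been found for general games, even
with two players. We show that no effective characterization exists.

\subsection{Contributions}

Our main result is that no algorithm decides whether a given pure Nash
equilibrium of a bimatrix game with rational payoffs is robust, or whether the
game has a robust equilibrium at all (Theorem~\ref{THM:Main}). This holds for
symmetric games of one fixed size, and for equilibria that are known to be
proper. We also show that both properties underlying the earlier algorithms
fail: robustness is not a semialgebraic condition on the payoffs, and no
computable function bounds how small the perturbation must be
(Theorem~\ref{THM:Wild}).

The reduction is from the emptiness problem for probabilistic automata. We start
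from a coordination game in which contagion is barely able to spread. We add
costless messages, and actions that force each player to report on the messages
she expects. If the types form a path, the mixing probabilities of successive
types can encode a run of the automaton, and an accepting run is the only way to
stop contagion.

The difficult direction is that an accepting run stops contagion in \emph{every}
type space, since a general type space blurs any encoded computation. The new
idea is to let the blur itself stop contagion. We prove that the boundary of any
set of types can either be made much smaller, or gives the players a way to
exhibit blur, or leads into a structure that is almost exactly a long path.

Our games have non-generic payoffs, and the equilibrium in question is not
strict. We leave open whether robustness is decidable for strict equilibria. We
also do not settle the question of $\mathrm{FIXP}$-membership raised
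in~\cite{HansenL21}.

\subsection{Relation to previous work}

The lower bounds for refinements that we know of, including the recent ones for
polytope games~\cite{Zhang26}, concern decidable problems. We are not aware of
an earlier result on the decidability of robustness. Because robustness is not
semialgebraic, no condition that asserts the existence of finitely many real
numbers satisfying polynomial inequalities, such as the values of a potential,
can characterize it in general bimatrix games.

Several ingredients come from earlier work. The path of types is that
of~\cite{Rubinstein89}. Bounding contagion by the weight of a cut is in the
spirit of the critical path theorem~\cite{KajiiM97} and of
Morris~\cite{Morris00}. Best replies are used as comparison gates as
in~\cite{DGP09}. In Section~\ref{SEC:Robust} we improve a set by thresholding a
Markov operator and apply this near a smallest set with small boundary. This
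idea appears in Kun's work on expander decompositions~\cite{Kun16}, and we
combine it with a trimming step similar to that of~\cite{SaranurakW19}.

\section{Preliminaries}

\subsection{Games and Elaborations}

A bimatrix game $\Gamma$ has finite action sets $A_1,A_2$ and payoff functions
$g_1,g_2$ on $A_1\times A_2$. An \emph{elaboration} of $\Gamma$ consists of
disjoint countable sets $V_1,V_2$ of \emph{types}, a prior $\mu$ on
$V_1\times V_2$ under which every type has positive probability, and bounded
payoff functions $u_i(a_1,a_2,v_1,v_2)$. Each player observes her own type only.
A type of Player~$i$ is \emph{normal} if $u_i=g_i$ whenever she has that type.
We have an \emph{$\eps$-elaboration} if both types are normal with probability
at least $1-\eps$. It is \emph{canonical} if every type that is not normal has a
strictly dominant action. Kajii and Morris use states and information partitions
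instead. Taking the cells of the partitions as types gives the present
formulation.

A strategy profile assigns a mixed action to each type. The \emph{belief} of a
type is the resulting conditional distribution of the opponent's action. The
profile is an \emph{equilibrium} if every type maximizes its conditional
expected payoff.

\begin{definition}[Robust equilibrium~\cite{KajiiM97}]\label{DEF:Robust}
  A distribution $\nu$ on $A_1\times A_2$ is a \emph{robust equilibrium} of
  $\Gamma$ if for every $\delta>0$ there is $\eps>0$ such that every
  $\eps$-elaboration has an equilibrium whose distribution of action pairs is
  within $\ell_\infty$-distance $\delta$ of $\nu$.
\end{definition}

An action pair is robust if the point mass on it is. Our results also hold for
the variant of the definition that allows only canonical
elaborations~\cite{Ui01}.

\subsection{Type Graphs}

We view an elaboration as a bipartite graph on $V=V_1\cup V_2$ with symmetric
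edge weights $\mu(u,v)$. Let $\mu(v)=\sum_u\mu(u,v)$. For $X,Y\subseteq V$ put
\[
  \mu(X)=\sum_{v\in X}\mu(v),\qquad
  \mu(X,Y)=\sum_{u\in X,\,v\in Y}\mu(u,v),\qquad
  \partial X=\mu(X,V\setminus X)\enspace.
\]
We write $\abs{x}$ for the $\ell_1$-norm of a vector. For a bounded function $f$
on $V$, possibly vector valued, let $\int f=\sum_v\mu(v)f(v)$ and
$\norm{f}=\int\abs{f}$. Define
\[
  (Pf)(v)=\sum_u\frac{\mu(u,v)}{\mu(v)}f(u),\qquad K_d=I+P+\dots+P^d\enspace.
\]
Thus the belief of $v$ under a profile $\sigma$ is $(P\sigma)(v)$. The operator
$P$ is self-adjoint with respect to $\mu$, preserves integrals, and does not
increase $\norm{\cdot}$. A walk that starts in $X$ and ends outside $X$ must
leave $X$ in one of its steps. Hence
$\int_{V\setminus X}P^j\one_X\leq j\,\partial X$, and
\begin{equation}\label{EQ:Leak}
  \int_{V\setminus X}K_d\one_X=\int_XK_d\one_{V\setminus X}\leq d^2\,\partial X\enspace.
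\end{equation}

\subsection{Probabilistic Automata}

An \emph{automaton} $\M$ of dimension $n\geq2$ consists of a probability row
vector $\pi$ and two stochastic $n\times n$ matrices $M_1,M_2$, all with
strictly positive entries, and a column vector $\theta\in[0,1]^n$. For a word
$\omega=\omega_1\cdots\omega_m$ over $\{1,2\}$, let
$M_\omega=M_{\omega_1}\cdots M_{\omega_m}$ and
$\val(\omega)=\pi M_\omega\theta$. We call $\M$ \emph{accepting} if some word
has value greater than $1/2$, and \emph{rejecting} if every word has value less
than $1/2$.

The following normalization is due to Turakainen~\cite{Turakainen69}.

\begin{lemma}\label{LEM:Turakainen}
  Let $\alpha$ be a row vector, $N_1,N_2$ matrices, and $\beta$ a column vector,
  all of dimension $k$. For every sufficiently small $\xi>0$ there is an
  automaton of dimension $k+2$, whose entries are fixed rational polynomials in
  $\xi$ and the given entries, such that
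  $\val(\omega)=1/2+\xi^{\abs{\omega}+2}\alpha N_\omega\beta$ for all $\omega$.
\end{lemma}
\begin{proof}
  Let $n=k+2$, let $e$ denote an all-ones column vector, and put
  \[
    \hat\alpha=(-\alpha e,\ \alpha,\ 0),\quad
    \hat N_i=\begin{pmatrix}0&0&0\\-N_ie&N_i&0\\e^{T}N_ie&-e^{T}N_i&0\end{pmatrix},\quad
    \hat\beta=\begin{pmatrix}0\\\beta\\-e^{T}\beta\end{pmatrix}.
  \]
  Then $\hat\alpha\hat N_\omega\hat\beta=\alpha N_\omega\beta$. The vectors
  $\hat\alpha$ and $\hat\beta$ and all rows and columns of $\hat N_i$ sum to
  zero. Hence $\pi=e^T/n+\xi\hat\alpha$, $M_i=ee^T/n+\xi\hat N_i$, and
  $\theta=e/2+\xi\hat\beta$ are as required.
\end{proof}

\begin{lemma}\label{LEM:Undecidable}
  For some fixed $n$ it is undecidable whether a given rational automaton of
  dimension $n$ is accepting, even when no word has value exactly $1/2$.
\end{lemma}
\begin{proof}
  The emptiness problem for probabilistic automata is as follows. We are given
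  rational stochastic matrices $Q_1,Q_2$, a rational probability vector $x$, a
  0-1 vector $z$, and a rational $\lambda$, and must decide whether
  $xQ_\omega z>\lambda$ for some word $\omega$. It is undecidable~\cite{Paz71},
  also in a fixed dimension~\cite{BlondelC03,Hirvensalo07}. The inequality says
  that $xQ_\omega(z-\lambda e)>0$. Clearing denominators turns this into
  $\alpha N_\omega\beta>0$ with integer data. With one more dimension we can
  represent $2\alpha N_\omega\beta-1$, which is never zero and is positive for
  the same words. Now apply Lemma~\ref{LEM:Turakainen}.
\end{proof}

\section{The Game of an Automaton}

In this section we construct the game and treat rejecting automata. We write
$[\,\cdot\,]$ for the indicator of a statement.

\begin{definition}[The game $\Gamma_\M$]
  The two players have the same actions. An action has three independently
  chosen parts.
  \begin{enumerate}
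  \item A \emph{message}. This is \emph{blank}, \emph{mark}, or a pair in
    $\ZZ_3\times\{0,\dots,n\}$ consisting of a \emph{tag} and a
    \emph{register}. The first two messages have no tag and have register $0$.
    We denote the register of an action $b$ by $\reg b$, and we set
    $M_i(0,r)=\theta(0)=0$.
  \item A set of \emph{raised flags}. The flags are $\fl m_1$, $\fl m_2$,
    $\fl p_\psi$, $\fl e_\psi$, $\fl c_\psi$, $\fl f_\psi$, and
    $\fl t_{\psi,i,r}$, where $\psi\in\ZZ_3$, $i\in\{0,1,2\}$, and
    $1\leq r\leq n$.
  \item A \emph{stance}. This is \emph{passive}, or one of the four
    \emph{active} stances $(c,c')\in\{\text{high},\text{low}\}^2$.
  \end{enumerate}
  An action is \emph{high} if it raises $\fl m_2$, and \emph{low} if it raises
  neither $\fl m_1$ nor $\fl m_2$. It is \emph{$\psi$-certified} if it raises
  $\fl p_\psi$ and $\fl c_\psi$. It \emph{$\psi$-approves} if it raises
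  $\fl p_\psi$, $\fl e_{\psi-1}$, and for some $i$ all of
  $\fl t_{\psi,i,1},\dots,\fl t_{\psi,i,n}$. It \emph{accepts} if it raises
  $\fl f_\psi$ and $\fl e_{\psi+1}$ for some $\psi$.

  Each flag $F$ has a \emph{test} $\ell_F$, which is the following function of
  the opponent's action $b$. Here $i\in\{1,2\}$.
  \begin{align*}
    \fl m_1:\quad&[b\text{ sends mark}]-0.101\\
    \fl m_2:\quad&[b\text{ sends mark}]-0.104\\
    \fl p_\psi:\quad&[b\text{ has tag }\psi-1]-[b\text{ has tag }\psi]-2/5\\
    \fl e_\psi:\quad&[b\text{ raises }\fl p_\psi]-1/4\\
    \fl c_\psi:\quad&[b\ (\psi-1)\text{-approves}]-1/4\\
    \fl f_\psi:\quad&[b\text{ is }(\psi-1)\text{-certified}]\,\theta(\reg b)-1/4\\
    \fl t_{\psi,0,r}:\quad&\pi(r)/2+[b\text{ raises }\fl p_{\psi+1},\ \reg b\neq r]-1/2\\
    \fl t_{\psi,i,r}:\quad&[b\text{ is }(\psi-1)\text{-certified}]\,M_i(\reg b,r)\\
    &\qquad+[b\text{ raises }\fl p_{\psi+1},\ \reg b\neq r]-1/2
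  \end{align*}
  The payoff of action $a$ against $b$ is the sum of $\ell_F(b)$ over the flags
  $F$ raised in $a$, plus the payoff of the stance of $a$. The passive stance
  pays $0$, and the stance $(c,c')$ pays
  \begin{equation}\label{EQ:Stance}
    [b\text{ active}]-\tfrac12-[b\text{ active and }c]-[b\text{ passive and }c']-[b\text{ accepts}]\enspace.
  \end{equation}
  Let $o$ be the passive action with blank message and no raised flags.
\end{definition}

The first two terms of~\eqref{EQ:Stance} form a coordination game, and the last
three are penalties that can keep activity from spreading. A message does not
affect the payoff of its sender. We extend the tests linearly to mixed actions
and record three properties.
\begin{enumerate}
\item[(G1)] In an equilibrium, a normal type raises a flag with probability $1$
  if its test is positive at the type's belief, and with probability $0$ if it
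  is negative. In particular, the type does not play both a high action and a
  low action with positive probability.
\item[(G2)] The tests and the function $[b\text{ accepts}]$ do not depend on the
  stance of $b$, and they do not decrease when $b$ raises more flags.
\item[(G3)] Every test is negative at $o$. The tests of the flags $\fl e$,
  $\fl c$, $\fl f$, and $\fl t$ have the same value as at $o$ on every action
  that raises no flag $\fl p_\psi$.
\end{enumerate}
The action $o$ is a best reply to every mixed action close to $o$, so $(o,o)$ is
a Nash equilibrium. It is even proper, since Myerson's fixed point
argument~\cite{Myerson78} goes through with the additional constraints
$x(a)\leq\eps x(o)$ for $a\neq o$.

\begin{proposition}\label{PROP:Reject}
  Let $N\geq1$ and suppose that every word of length at most $N$ has value less
  than $1/2$. Then $\Gamma_\M$ has a canonical $(3/N)$-elaboration in which all
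  types are active in every equilibrium, and another in which all types are
  passive in every equilibrium. In particular, if $\M$ is rejecting, then
  $\Gamma_\M$ has no robust equilibrium.
\end{proposition}
\begin{proof}
  The types are $0,\dots,N+1$, and they belong to the two players alternately.
  For $0\leq k\leq N$ the pair $\{k,k+1\}$ has probability proportional to
  $\rho^k$, where $\rho<1$. Types $1,\dots,N$ are normal. For the two end types,
  a fixed active action with blank message and no flags is strictly dominant.
  This is a $(3/N)$-elaboration when $\rho$ is close to $1$. A normal type $k$
  assigns probability $p=1/(1+\rho)>1/2$ to type $k-1$.

  We claim that for $\rho$ close to $1$, no type accepts with positive
  probability in any equilibrium. Otherwise, take a convergent sequence of
  counterexamples with $\rho\to1$. In the limit profile every normal type gives
  weight $1/2$ to each neighbor, and it raises only flags with nonnegative
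  tests. Furthermore, there are a normal type $k^*$ and $\psi^*\in\ZZ_3$ such
  that the tests of $\fl f_{\psi^*}$ and $\fl e_{\psi^*+1}$ are nonnegative at
  $k^*$. We derive a contradiction from this profile.

  If the tests of $\fl p_\psi$ and $\fl p_{\psi+1}$ were both nonnegative, the
  tags $\psi$ and $\psi-1$ would have probabilities at least $2/5$ and $4/5$.
  Hence each type raises $\fl p_\psi$ with positive probability for at most one
  $\psi$, which we call its \emph{phase}. For $1\leq r\leq n$ let $x_k(r)$ be
  the probability that type $k$ is certified and has register $r$.

  Suppose that $x_k\neq0$ and that $k$ has phase $\psi$. By the test of
  $\fl c_\psi$, a neighbor $k-d$, where $d=\pm1$, $(\psi-1)$-approves with
  positive probability. This neighbor is normal and has phase $\psi-1$. By its
  test of $\fl e_{\psi-2}$, type $k-2d$ has phase $\psi-2$. For some $i$, the
  tests of all the flags $\fl t_{\psi-1,i,r}$ are nonnegative at $k-d$. Type $k$
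  contributes at most $(1-x_k(r))/2$ to the indicator terms of these tests. Type
  $k-2d$ contributes $(x_{k-2d}M_i)(r)/2$ if $i\neq0$, and nothing if $i=0$.
  Therefore, coordinatewise,
  \[
    x_k\leq\pi\qquad\text{or}\qquad x_k\leq x_{k-2d}M_i\ \text{ for some }i\in\{1,2\}\enspace.
  \]
  In the second case $x_{k-2d}\neq0$, and we repeat the argument at $k-2d$. The
  approving neighbor of that type has phase $\psi-3\neq\psi-1$, so it is $k-3d$.
  We thus keep moving in one direction, and must reach the first case within $N$
  steps. It follows that $x_k\leq\pi M_\omega$ for a word $\omega$ of length at
  most $N$. So $x_k\theta<1/2$ for every $k$.

  One neighbor of $k^*$ has phase $\psi^*+1$, and is therefore never
  $(\psi^*-1)$-certified. The test of $\fl f_{\psi^*}$ then gives
  $x_k\theta\geq1/2$ for the other neighbor $k$. This contradiction proves the
  claim.

  Fix $\rho$ as in the claim and consider any equilibrium. Suppose that $k$ is
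  normal and that $k-1$ is active with probability $1$. By (G1) we can choose
  $c,c'\in\{\text{high},\text{low}\}$ so that type $k-1$ is never $c$ and type
  $k+1$ is never $c'$. The stance $(c,c')$ then gives type $k$ at least
  $p-1/2>0$. By induction all types are active.

  For the second elaboration, make $o$ strictly dominant for the end types. If
  $k-1$ is passive, every active stance gives type $k$ at most $1-p-1/2<0$. So
  all types are passive. No distribution is close to the equilibrium
  distributions of both elaborations, which gives the last statement.
\end{proof}

\section{Robustness for Accepting Automata}\label{SEC:Robust}

In this section we fix an accepting automaton $\M$ and show that $(o,o)$ is
robust. A \emph{constant} is a positive number that may depend on $\M$ but not
on the elaboration. The letter $C$ and the $O$-notation stand for constants that
may change from line to line.

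The proof has four steps. First we define the \emph{score} of a type, which
measures how well the messages sent near it protect it from becoming active.
Second, we show how to create score near the boundary of a set of types. Third,
we find one choice of messages that puts score into every set through which
activity could spread. Finally we construct the equilibrium.

\subsection{Scores}

We represent a distribution on messages by the vector of probabilities of the
messages other than blank. Likewise we represent a mixed action by the vector of
probabilities of the actions other than $o$. So the zero vector stands for blank
and for $o$, respectively. A nonnegative vector $x$ with $\abs{x}>1$ is read as
$x/\abs{x}$. An \emph{assignment} is a bounded function $y$ that gives each type
a nonnegative vector indexed by the messages other than blank.

For a constant $\Lambda\geq1000$ let $\chi(x)=\min(1,\max(0,\Lambda x))$. Given
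a distribution $z$ on messages and a mixed action $q$, let $\Psi(z,q)$ be the
passive mixed action that draws its message from $z$ and independently raises
each flag $F$ with probability $\chi(\ell_F(q))$. The map $\Psi$ is Lipschitz.
By (G3) it raises no flags when $q$ is near $0$, so it is linear near $(0,0)$.
The \emph{simulation} of an assignment $y$ is the sequence of profiles
\[
  \sigma_0=\Psi(y,0),\qquad\sigma_{t+1}=\Psi(y,P\sigma_t)\enspace.
\]
This also makes sense on the infinite path $\ZZ$, where
$(Pf)(j)=(f(j-1)+f(j+1))/2$.

\begin{lemma}\label{LEM:Ideal}
  There are constants $\Lambda$ and $\tau$ and a finitely supported assignment
  $y^\circ$ on $\ZZ$ with simulation $(\sigma^\circ_t)$ such that
  $\sigma^\circ_\tau(j^*)$ accepts with probability $1$ for some $j^*$.
\end{lemma}
\begin{proof}
  Let $\val(\omega_1\cdots\omega_m)>1/2$. For $0\leq i\leq m$ put
  $z_i=\rho^{i+1}\pi M_{\omega_1}\cdots M_{\omega_i}$, where $\rho<1$ is so
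  close to $1$ that $z_m\theta>1/2$. Since all entries are positive, we have
  $z_0<\pi$ and $z_i<z_{i-1}M_{\omega_i}$ in every coordinate. For
  $-3\leq j\leq2m+1$, position $j$ sends the tag $j\bmod3$. For $0\leq i\leq m$,
  position $2i$ sends register $r\geq1$ with probability $z_i(r)$. In all other
  cases the register is $0$, and all other positions send blank.

  We list finitely many flags, in an order such that each test has a positive
  lower bound once the earlier flags are raised. By (G2), other flags cannot
  lower these tests. We choose $\Lambda$ so that $\chi$ equals $1$ at all the
  lower bounds. Each listed flag is then raised with probability $1$ from some
  round on.

  For $-2\leq j\leq2m+2$ the test of $\fl p_j$ at position $j$ is $1/10$. The
  test of $\fl e_j$ is then at least $1/4$ at both neighbors of $j$. At position
  $-1$ the test of $\fl t_{-1,0,r}$ is at least $(\pi(r)-z_0(r))/2$, so this
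  position approves. For $0\leq i\leq m$, once position $2i-1$ approves, the
  test of $\fl c_{2i}$ at $2i$ is at least $1/4$, so $2i$ is certified. If
  $i<m$, the test of $\fl t_{2i+1,\omega_{i+1},r}$ at $2i+1$ is then at least
  $(z_iM_{\omega_{i+1}}-z_{i+1})(r)/2$, so $2i+1$ approves. Finally, the test of
  $\fl f_{2m+1}$ at $2m+1$ is at least $z_m\theta/2-1/4$, and this position
  accepts.
\end{proof}

We fix $\Lambda$, $\tau$, and $y^\circ$ from now on. Define
\[
  \Phi(x,x')=\max\bigl(0,\ \min(x,x'-\tfrac12),\ \min(x',x-\tfrac12)\bigr)\enspace.
\]
This function is nondecreasing and $1$-Lipschitz in the maximum norm, and
\begin{equation}\label{EQ:Phi}
  \Phi(x,1-x)=\dist\bigl(x,\{0,\tfrac12,1\}\bigr)\qquad\text{for }0\leq x\leq1\enspace.
\end{equation}

\begin{definition}[Score]
  Let $y$ be an assignment with simulation $(\sigma_t)$. Let $\bar y(v)$ be the
  probability of mark under $y(v)$, and let $\acc(v)$ be the probability that
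  $\sigma_\tau(v)$ accepts. Put $\hi=\chi(P\bar y-0.104)$ and
  $\lo=\chi(0.101-P\bar y)$. The \emph{score} and the \emph{total score} of $y$
  are
  \[
    s_y=\Phi(P\,\hi,P\,\lo)+P\,\acc,\qquad S(y)=\int s_y\enspace.
  \]
\end{definition}

The score is nonnegative. The next lemma says that it is local, and almost
additive for assignments that are far apart.

\begin{lemma}\label{LEM:Local}
  There are constants $C$ and $d$ such that for all assignments $y$ and $y'$,
  \begin{align}
    \abs{s_y-s_{y'}}&\leq C\,K_d\abs{y-y'}\enspace,\label{EQ:Lipschitz}\\
    \abs{S(y+y')-S(y)-S(y')}&\leq C\int(K_d\abs{y})(K_d\abs{y'})\enspace.\label{EQ:Additive}
  \end{align}
\end{lemma}
\begin{proof}
  Call a map $h$ between nonnegative orthants \emph{tame} if it is Lipschitz and
  agrees with a linear map near $0$. Such a map satisfies
  \begin{equation}\label{EQ:Tame}
    \abs{h(x+x')-h(x)-h(x')}\leq C\abs{x}\abs{x'}\enspace.
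  \end{equation}
  Indeed, the left side vanishes when $\abs{x}$ and $\abs{x'}$ are both below
  some constant, and it is always $O(\min(\abs{x},\abs{x'}))$.

  If we work with $1-\lo$ in place of $\lo$, then $s_y$ is obtained from $y$ in
  a constant number of steps. Each step forms a tuple, applies $P$, or applies a
  tame map pointwise. Here we use that $\Phi(x,x')=x$ for $x\geq0$ and $(x,x')$
  near $(0,1)$. We claim that each intermediate result $G$ satisfies $G(0)=0$
  and, for suitable $C$ and $d$,
  \begin{align*}
    \abs{G(y)-G(y')}&\leq C\,K_d\abs{y-y'}\enspace,\\
    \abs{G(y+y')-G(y)-G(y')}&\leq C\,K_d\bigl((K_d\abs{y})(K_d\abs{y'})\bigr)\enspace.
  \end{align*}
  Forming tuples and applying $P$ preserve both bounds, and a tame map $h$
  preserves the first. For the second, compare $h(G(y+y'))$ with
  $h(G(y)+G(y'))$ by the Lipschitz property, and then apply~\eqref{EQ:Tame}
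  together with $\abs{G(y)}\leq CK_d\abs{y}$. Integrating the second bound
  gives~\eqref{EQ:Additive}.
\end{proof}

We next show that the score limits the incentive to be active, even if the types
in some set $E$ behave arbitrarily.

\begin{lemma}\label{LEM:Block}
  There are constants $C_0$ and $d_0$ with the following property. Let $y$ be an
  assignment and $E\subseteq V$. Let $\sigma$ be a profile in which every type
  $v\notin E$ has message distribution $y(v)$ and chooses its flags as in (G1).
  If some active stance has positive payoff against the belief $q$ of a type
  $w$, then
  \[
    2q(\text{active})-1>\max\bigl(0,\ s_y(w)-C_0(K_{d_0}\one_E)(w)\bigr)\enspace.
  \]
\end{lemma}
\begin{proof}
  Let $(c,c')$ be such a stance. Put $x=q(\text{active})-1/2$ and
  $z=q(\text{active and }c)+q(\text{passive and }c')$, so that
  $x>z+q(\text{accepts})\geq0$. If $c=c'$, then $q(\text{high})$ or
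  $q(\text{low})$ equals $z$. If $c\neq c'$, then both are at most $1/2+x+z$. In
  either case $\Phi(q(\text{high}),q(\text{low}))\leq x+z$, and so
  \[
    \Phi\bigl(q(\text{high}),q(\text{low})\bigr)+q(\text{accepts})<2x\enspace.
  \]
  It now suffices to show that the probabilities that $\sigma(v)$ is high, is
  low, and accepts are at least $\hi(v)$, $\lo(v)$, and $\acc(v)$, respectively,
  up to an error $C(K_d\one_E)(v)$ for constants $C$ and $d$. This is trivial
  for $v\in E$.

  Let $v\notin E$. Its actual belief in mark differs from $(P\bar y)(v)$ by at
  most $(P\one_E)(v)$. If $v$ is not high with probability $1$, this belief is
  at most $0.104$, and so $\hi(v)\leq\Lambda(P\one_E)(v)$. If $v$ is not low
  with probability $1$, the belief is at least $0.101$, and so
  $\lo(v)\leq\Lambda(P\one_E)(v)$.

  For acceptance we compare $\sigma$ with the simulation. For $v\in E$ put
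  $\delta_t(v)=1$. For $v\notin E$, let $\delta_t(v)$ be the expected number of
  flags raised by $\sigma_t(v)$ whose test is nonpositive at $(P\sigma)(v)$. We
  can couple $\sigma_t(v)$ and $\sigma(v)$ so that, with probability at least
  $1-\delta_t(v)$, they send the same message and $\sigma(v)$ raises every flag
  that $\sigma_t(v)$ raises. By (G2),
  $\ell_F(P\sigma_t)\leq\ell_F(P\sigma)+CP\delta_t$ for every flag $F$. Hence
  $\delta_{t+1}\leq\one_E+CP\delta_t$. Since $\delta_0=\one_E$, we get
  $\delta_\tau\leq CK_\tau\one_E$. By (G2) again, $\sigma(v)$ accepts with
  probability at least $\acc(v)-\delta_\tau(v)$.
\end{proof}

\subsection{Rigidity}

We now come to the main technical lemma. We repeatedly replace a set of types by
the set of types that give it substantial probability. Unless we find score
along the way, these probabilities approach the values $0$, $1/2$, and $1$. The
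types with value $1/2$ then either disappear or form the layers of a long path.

\begin{lemma}\label{LEM:Rigidity}
  There are constants $C_1\geq1$, $d_1$, and $\zeta$ such that every
  $T\subseteq V$ with $\gamma=\partial T>0$ satisfies at least one of the
  following.
  \begin{enumerate}
  \item[(a)] There is $U\subseteq V$ with $\mu(U\triangle T)\leq C_1\gamma$ and
    $\partial U\leq\gamma/20$.
  \item[(b)] There is an assignment $y'$ with $\abs{y'}\leq C_1K_{d_1}\one_T$
    and $S(y')\geq\zeta\gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  After translating $y^\circ$, choose a constant $D$ such that $y^\circ$ and
  $\sigma^\circ_0,\dots,\sigma^\circ_\tau$ vanish outside $\{2,\dots,D-1\}$. The
  constant $\zeta<1$ is chosen at the end. Put
  \[
    k_0=\lceil\log_2(1/\zeta)\rceil+1,\qquad
    d_1=k_0+D\bigl(\lceil9^{k_0}/\zeta\rceil+1\bigr),\qquad
    C_1=2\cdot9^{d_1}\enspace.
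  \]
  Assume that both (a) and (b) fail. All indices below are at most $d_1$.

  \emph{Growing the set.} Let $T_k$ be $T\cap V_1$ for even $k$ and $T\cap V_2$
  for odd $k$. We define sets $B_k$, on alternating sides of the graph, starting
  from $B_0=T_0$. Given $B_k$, put
  \[
    f_k=P\one_{B_k},\qquad\beta_k=\int\dist\bigl(f_k,\{0,\tfrac12,1\}\bigr)\enspace.
  \]
  The sixteen intervals $(g,1.05g)$ with $g=1.05^i/8$ and $0\leq i\leq15$ are
  disjoint. They lie in $[1/8,3/8]$, where the distance above is at least $1/8$.
  So we can choose one of them such that $G_k=\{g<f_k<1.05g\}$ has
  $\mu(G_k)\leq\beta_k/2$. Let
  \[
    B_{k+1}=\{f_k>g\},\qquad L_{k+1}=\{g<f_k\leq3/4\},\qquad m_{k+1}=\mu(L_{k+1})\enspace.
  \]
  Since $\one_{B_{k+1}}\leq8f_k$, we have $\one_{B_k}\leq8^kP^k\one_T$.

  For sets $X$ and $Y$ on opposite sides,
  $\norm{P\one_X-\one_Y}=\partial(X\cup Y)$. Hence
  $\norm{f_k-\one_{T_{k+1}}}\leq\mu(B_k\triangle T_k)+\gamma$. Moreover
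  $\abs{f_k-\one_{T_{k+1}}}\geq1/8$ on $B_{k+1}\triangle T_{k+1}$ and on
  $L_{k+1}$. By induction,
  \begin{equation}\label{EQ:Growth}
    \mu(B_k\triangle T_k)\leq(9^k-1)\gamma,\qquad m_k\leq9^k\gamma\enspace.
  \end{equation}
  We also have $\beta_0\leq\gamma$. Since (a) fails for $U=B_k\cup B_{k+1}$,
  \begin{equation}\label{EQ:Front}
    \norm{f_k-\one_{B_{k+1}}}>\gamma/20\enspace.
  \end{equation}

  \emph{Removing the blur.} Let $y'$ send mark with probability $1/(10g)$ on
  $B_k$, and blank otherwise. Then $P\bar y'=f_k/(10g)$. Since
  $\Lambda\geq1000$, we have $\hi=\one_{B_{k+1}}$ and $\lo=1-\one_{B_{k+1}}$
  outside $G_k$. So $P\,\hi$ and $P\,\lo$ are within $P\one_{G_k}$ of $f_{k+1}$
  and $1-f_{k+1}$. By~\eqref{EQ:Phi} and the failure of (b),
  \[
    \beta_{k+1}\leq S(y')+\mu(G_k)\leq\zeta\gamma+\beta_k/2\enspace.
  \]
  Thus $\beta_k\leq3\zeta\gamma$ for all $k\geq k_0-1$.

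  In the rest of the proof, $\approx$ between numbers or functions means that
  the difference has absolute value or norm $O(\zeta\gamma)$. The hidden
  constant may depend on $D$, $\tau$, and $\Psi$, but not on $\zeta$.

  \emph{Finding the layers.} By the definitions of $B_{k+1}$ and $L_{k+1}$, the
  function $f_k$ differs from $\one_{B_{k+1}}-\frac12\one_{L_{k+1}}$ by at most
  $3\dist(f_k,\{0,\frac12,1\})$ at every type. So for $k\geq k_0-1$,
  \begin{equation}\label{EQ:Clean}
    f_k\approx\one_{B_{k+1}}-\tfrac12\one_{L_{k+1}}\enspace.
  \end{equation}
  Together with~\eqref{EQ:Front} this gives
  $m_{k+1}\geq\gamma/10-O(\zeta\gamma)$. Integrating~\eqref{EQ:Clean} gives
  $\mu(B_{k+1})\approx\mu(B_k)+m_{k+1}/2$.

  Let $k\geq k_0$. By self-adjointness and~\eqref{EQ:Clean},
  \[
    \int_{B_{k-1}}(1-f_k)=\int_{V\setminus B_k}f_{k-1}\approx0\enspace.
  \]
  Outside $B_{k+1}\setminus L_{k+1}$ we have $1-f_k\geq1/4$. Hence the function
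  $h_k=\one_{B_{k+1}}-\one_{L_{k+1}}-\one_{B_{k-1}}$ has negative part
  $\approx0$, and
  \[
    \norm{h_k}\approx\int h_k\approx(m_k-m_{k+1})/2\enspace.
  \]
  Since $m_{k_0}\leq9^{k_0}\gamma$ and all $m_k$ are nonnegative, some
  $k\in\{k_0,k_0+D,\dots,d_1-D\}$ satisfies $m_k-m_{k+D}\leq\zeta\gamma$. Fix
  this $k$. Summing the last display over $k,\dots,k+D-1$ shows that
  $h_k,\dots,h_{k+D-1}\approx0$. In other words,
  \begin{equation}\label{EQ:Layer}
    \one_{L_i}\approx\one_{B_i}-\one_{B_{i-2}}\qquad\text{for }k+1\leq i\leq k+D\enspace.
  \end{equation}
  The sum of the right sides telescopes to a function that is at most $1$,
  because $B_{k+D}$ and $B_{k+D-1}$ are on opposite sides. So the types that
  belong to more than one of $L_{k+1},\dots,L_{k+D}$ have measure $\approx0$.
  For $k+2\leq i\leq k+D-1$, equations~\eqref{EQ:Clean} and~\eqref{EQ:Layer}
  give
  \begin{equation}\label{EQ:Path}
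    P\one_{L_i}\approx f_i-f_{i-2}\approx\tfrac12\one_{L_{i+1}}+\tfrac12\one_{L_{i-1}}\enspace.
  \end{equation}

  \emph{Running the automaton.} Let $y'=\sum_{j=1}^Dy^\circ(j)\one_{L_{k+j}}$.
  Then $\abs{y'}\leq C_1K_{d_1}\one_T$. We claim that its simulation satisfies
  \[
    \sigma_t\approx\sum_{j=1}^D\sigma^\circ_t(j)\one_{L_{k+j}}\qquad\text{for }0\leq t\leq\tau\enspace.
  \]
  All functions involved are bounded, so we may disregard the types that are in
  more than one layer. The case $t=0$ is then immediate. If the claim holds for
  $t$, then~\eqref{EQ:Path} gives
  $P\sigma_t\approx\sum_j(P\sigma^\circ_t)(j)\one_{L_{k+j}}$. The claim for
  $t+1$ follows since $\Psi$ is Lipschitz and $\Psi(0,0)=0$.

  By Lemma~\ref{LEM:Ideal} we conclude that
  \[
    S(y')\geq\int\acc\geq m_{k+j^*}-O(\zeta\gamma)\geq\gamma/10-O(\zeta\gamma)\enspace.
  \]
  For a sufficiently small constant $\zeta$ this is at least $\zeta\gamma$,
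  contradicting the failure of (b).
\end{proof}

\subsection{Choosing the Messages}

Call a finite set $W\subseteq V$ \emph{contagious} if it can be ordered so that
each member gives probability more than $1/2$ to the union of $V\setminus W$ and
the earlier members. A contagious set can be very large compared to its
boundary, as a path shows. We find a single assignment under which every such
set has a large score.

\begin{proposition}\label{PROP:Messages}
  There is a constant $C$ such that every elaboration has an assignment $y$ with
  $\abs{y}\leq1$ for which all contagious sets $W$ satisfy
  \[
    \mu(W)\leq C\Bigl(\partial W+\int_Ws_y\Bigr)\enspace.
  \]
\end{proposition}
\begin{proof}
  Let $\eta=1/(72C_1)$ and $\lambda=\zeta\eta/(2C_1(d_1+1))$. The assignments
  with $\abs{y}\leq1$ form a compact set in the norm $\norm{\cdot}$, because $V$
  is countable and $\mu$ is finite. By~\eqref{EQ:Lipschitz}, $S$ is continuous.
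  Let $y$ maximize $S(y)-\lambda\norm{y}$ on this set. Normalizing an assignment
  preserves $S$ and does not increase the norm, so $y$ is a maximizer among all
  assignments.

  \emph{Adding messages.} Suppose that $T$ has $\partial T>\eta\mu(T)$ and
  satisfies (b) of Lemma~\ref{LEM:Rigidity} with the assignment $y'$. Then
  $S(y')\geq\zeta\eta\mu(T)$ and $\lambda\norm{y'}\leq\zeta\eta\mu(T)/2$.
  Optimality gives $S(y+y')-S(y)\leq\lambda\norm{y'}$. With $d'=2d+d_1$,
  inequality~\eqref{EQ:Additive} and self-adjointness yield
  \[
    \zeta\eta\mu(T)/2\leq C\int(K_d\abs{y})(K_d\abs{y'})\leq C\int_TK_{d'}\abs{y}\enspace.
  \]
  So there is a constant $c$ such that every such $T$ meets the set
  $B=\{K_{d'}\abs{y}\geq c\}$.

  \emph{Removing messages.} Let $W$ be contagious. Comparing $y$ with
  $y\one_{V\setminus W}$, and using~\eqref{EQ:Lipschitz}, \eqref{EQ:Leak}, and
  the nonnegativity of scores, we get
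  \[
    \lambda\norm{y\one_W}\leq S(y)-S(y\one_{V\setminus W})\leq\int_Ws_y+C\,\partial W\enspace.
  \]
  By~\eqref{EQ:Leak} we also have
  $c\,\mu(B\cap W)\leq(d'+1)\norm{y\one_W}+d'^2\partial W$. Therefore
  \begin{equation}\label{EQ:Bad}
    \mu(B\cap W)\leq C\Bigl(\partial W+\int_Ws_y\Bigr)\enspace.
  \end{equation}

  \emph{The remaining types.} We claim that $Y=W\setminus B$ satisfies
  $\eta\mu(Y)\leq\partial Y$. Since $\partial Y\leq\partial W+\mu(B\cap W)$,
  this and~\eqref{EQ:Bad} prove the proposition.

  Suppose that the claim is false. Let $R$ maximize $\eta\mu(R)-\partial R$
  among the subsets of $Y$. The maximum is positive, so $R$ is nonempty. For
  $X\subseteq R$, comparing $R$ with $R\setminus X$ gives
  $\mu(X,V\setminus R)\leq\eta\mu(X)+\mu(X,R\setminus X)$. Now let $X$ have the
  least measure among the nonempty subsets of $R$ with
  \begin{equation}\label{EQ:Minimal}
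    \mu(X,R\setminus X)\leq\eta\mu(X)\enspace.
  \end{equation}
  Such a set exists, since $R$ is finite and itself qualifies. The last two
  inequalities give $\partial X\leq3\eta\mu(X)$.

  Direct the edges inside $W$ from earlier to later members, and direct the
  edges between $V\setminus W$ and $W$ into $W$. Every member of $W$ has more
  incoming than outgoing weight.  Summing over any $T\subseteq W$, the weight leaving $T$ is at most the weight
  entering $T$. If $T$ is an initial segment of $X$, then all edges entering $T$
  come from outside $X$, and so $\partial T\leq2\,\partial X$. Each $v\in X$ is
  the difference of two initial segments, and hence
  $\mu(v)=\partial\{v\}\leq4\,\partial X\leq\mu(X)/6$. So some initial segment
  $T$ of $X$ satisfies
  \[
    \tfrac12\mu(X)\leq\mu(T)\leq\tfrac23\mu(X),\qquad\partial T\leq6\eta\mu(X)\enspace.
  \]
  By the minimality of $X$ we have $\partial T>\eta\mu(T)$. As $T$ avoids $B$,
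  it does not satisfy (b). It therefore satisfies (a) for some $U$, and
  $\mu(U\triangle T)\leq\mu(X)/12$. The set $X'=U\cap R$ has measure between
  $\frac5{12}\mu(X)$ and $\frac34\mu(X)$, and
  \[
    \mu(X',R\setminus X')\leq\partial U\leq\tfrac3{10}\eta\mu(X)\leq\eta\mu(X')\enspace.
  \]
  Thus $X'$ satisfies~\eqref{EQ:Minimal}, contradicting the choice of $X$.
\end{proof}

\subsection{Constructing the Equilibrium}

The assignment of Proposition~\ref{PROP:Messages} may have most types send a
message, whereas we need almost all types to play $o$. We therefore use it only
near the types that contagion can reach.

\begin{proposition}\label{PROP:Accept}
  If $\M$ is accepting, there is a constant $C$ such that every
  $\eps$-elaboration of $\Gamma_\M$ has an equilibrium in which $(o,o)$ is
  played with probability at least $1-C\eps$. In particular, $(o,o)$ is robust.
\end{proposition}
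\begin{proof}
  Let $Z$ be the set of types that are not normal, so that $\mu(Z)\leq2\eps$.
  Take $y$ from Proposition~\ref{PROP:Messages}, and take $C_0$ and $K=K_{d_0}$
  from Lemma~\ref{LEM:Block}. For a constant $\kappa<1$ chosen below and
  $X\subseteq V$, put
  \[
    H(X)=\{K\one_X>\kappa\}\supseteq X,\qquad E(X)=Z\cup(V\setminus H(X))\enspace.
  \]
  We say that $X$ \emph{exposes} a type $w\notin X$ if
  \begin{equation}\label{EQ:Exposed}
    2(P\one_X)(w)-1>\max\bigl(0,\ s_y(w)-C_0(K\one_{E(X\cup\{w\})})(w)\bigr)\enspace.
  \end{equation}
  Enumerate $V$ and put $X_0=Z$. As long as $X_{i-1}$ exposes some type, let
  $w_i$ be the first such type and put $X_i=X_{i-1}\cup\{w_i\}$. Let $A$ be the
  union of the sets $X_i$.

  The set $A$ exposes no type. Indeed, the left side of~\eqref{EQ:Exposed} for
  $X_i$ converges to that for $A$, and the right side is nondecreasing in $X$. A
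  type exposed by $A$ would thus be exposed by all sufficiently late $X_i$, and
  would have been added.

  \emph{The set $A$ is small.} Consider $W=\{w_1,\dots,w_k\}$, which is
  contagious. We have
  \[
    \partial X_{i-1}-\partial X_i=\mu(w_i)\bigl(2(P\one_{X_{i-1}})(w_i)-1\bigr)\enspace.
  \]
  These numbers are positive, and their sum is at most $\partial Z\leq2\eps$.
  Hence $\partial W\leq\partial X_k+\partial Z\leq4\eps$.
  By~\eqref{EQ:Exposed} and self-adjointness,
  \begin{align*}
    \int_Ws_y&\leq2\eps+C_0\sum_{i=1}^k\mu(w_i)(K\one_{E(X_i)})(w_i)\\
    &\leq C\eps+C_0\sum_{v\in V}\mu(v)\sum_{i\leq k:\ v\notin H(X_i)}(K\one_{\{w_i\}})(v)\enspace.
  \end{align*}
  The indices in the inner sum form an initial segment of $1,\dots,k$. By the
  definition of $H$, this sum is therefore at most $\kappa$. It is also at most
  $(K\one_W)(v)$. We use the first bound for $v\in W$, and the second
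  with~\eqref{EQ:Leak} for $v\notin W$. Proposition~\ref{PROP:Messages} then
  gives
  \[
    \mu(W)\leq C_2\bigl(\eps+\kappa\mu(W)\bigr)\enspace,
  \]
  where the constant $C_2\geq1$ does not depend on $\kappa$. Setting
  $\kappa=1/(2C_2)$ we get $\mu(W)\leq2C_2\eps$ for every $k$, and so
  $\mu(A)=O(\eps)$. Put $A^+=A\cup\{P\one_A>1/2\}$ and $H=H(A^+)$. By Markov's
  inequality, $\mu(A^+)$ and $\mu(H)$ are $O(\eps)$.

  \emph{The equilibrium.} We restrict the mixed actions of the normal types. A
  normal type $v\in H$ must have message distribution $y(v)$, a type outside $H$
  must send blank, and a type outside $A$ must be passive. The restricted sets
  of mixed actions are nonempty, convex, and compact. Conditional payoffs are
  continuous in the product topology, by dominated convergence. So the
  restricted game has an equilibrium $\sigma$, by the fixed point theorem of
  Glicksberg~\cite{Glicksberg52}.

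  We check that no type gains by violating the restrictions. Payoffs are
  additive over the parts of an action, and messages do not affect their sender.
  So we only need to show that no $w\notin A$ has an active stance with positive
  payoff. Suppose that one does. Flags are unrestricted, so all normal types
  choose them as in (G1). Lemma~\ref{LEM:Block} thus applies with $E=E(A^+)$.
  Only types in $A$ can be active, so
  \[
    2(P\one_A)(w)-1>\max\bigl(0,\ s_y(w)-C_0(K\one_{E(A^+)})(w)\bigr)\enspace.
  \]
  In particular $w\in A^+$, and so $E(A^+)\subseteq E(A\cup\{w\})$. Then $A$
  exposes $w$, which is impossible. Hence $\sigma$ is an equilibrium of the
  elaboration.

  It remains to bound the measure of the types that do not play $o$. All types
  outside $H$ are passive and send blank. By (G1), no type outside
  $H'=H\cup\{P\one_H\geq1/10\}$ raises a flag $\fl m_1$, $\fl m_2$, or
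  $\fl p_\psi$. By (G3) there is then a constant $c$ such that no type outside
  $H''=H'\cup\{P\one_{H'}\geq c\}$ raises any flag. So all types outside $H''$
  play $o$, and $\mu(H'')=O(\eps)$ by Markov's inequality.
\end{proof}

\section{Undecidability}

We can now state our results. Propositions~\ref{PROP:Reject}
and~\ref{PROP:Accept} apply equally when only canonical elaborations are
allowed, and hence so do both theorems.

\begin{theorem}\label{THM:Main}
  There is an integer $m$ such that the following problems are undecidable for
  symmetric $m\times m$ bimatrix games with rational payoffs.
  \begin{enumerate}
  \item Given a game and a pure Nash equilibrium, is this equilibrium robust to
    incomplete information?
  \item Given a game, does it have a robust equilibrium?
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\M$ be an automaton as in Lemma~\ref{LEM:Undecidable}, so that it is
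  either accepting or rejecting. The game $\Gamma_\M$ is symmetric and
  computable from $\M$, its size depends only on $n$, and $(o,o)$ is a Nash
  equilibrium. If $\M$ is accepting, then $(o,o)$ is robust by
  Proposition~\ref{PROP:Accept}. If $\M$ is rejecting, then the game has no
  robust equilibrium by Proposition~\ref{PROP:Reject}.
\end{proof}

\begin{theorem}\label{THM:Wild}
  The following statements hold.
  \begin{enumerate}
  \item For some $m$, the real $m\times m$ bimatrix games in which a fixed
    action pair is robust do not form a semialgebraic set.
  \item No computable function assigns to every rational bimatrix game and
    action pair a rational $\eps>0$ that satisfies Definition~\ref{DEF:Robust}
    for $\delta=1/2$ whenever the pair is robust.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For $t\in[0,1]$, apply Lemma~\ref{LEM:Turakainen} to $\alpha=(1,1,1)$,
  $N_1=N_2=\operatorname{diag}(1,1/4,1/16)$, and $\beta=(-t^2,3t,-2)^T$, with
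  the same $\xi$ for all $t$. The payoffs of the resulting game are polynomials
  in $t$. For a word $\omega$ of length $j$ we have
  \[
    \alpha N_\omega\beta=(t-4^{-j})(2\cdot4^{-j}-t)\enspace.
  \]
  For every $k\geq1$, the automaton is thus accepting at $t=\frac32\cdot4^{-k}$
  and rejecting at $t=3\cdot4^{-k}$. So the set of $t$ for which $(o,o)$ is
  robust has infinitely many connected components. This proves the first
  statement.

  Suppose that a function as in the second statement exists. Given $\M$ as in
  Lemma~\ref{LEM:Undecidable}, compute $\eps$ for $\Gamma_\M$ and $(o,o)$, and
  let $N=\lceil3/\eps\rceil$. If $\M$ is accepting, then $(o,o)$ is robust, and
  Proposition~\ref{PROP:Reject} implies that some word of length at most $N$ has
  value greater than $1/2$. Checking these words would decide whether $\M$ is
  accepting, contradicting Lemma~\ref{LEM:Undecidable}.
\end{proof}

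\begin{thebibliography}{99}

\bibitem{BlondelC03}
V.~D. Blondel and V.~Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
\emph{Theory Comput. Syst.}, 36(3):231--245, 2003.

\bibitem{BlumeZ94}
L.~E. Blume and W.~R. Zame.
The algebraic geometry of perfect and sequential equilibrium.
\emph{Econometrica}, 62(4):783--794, 1994.

\bibitem{DGP09}
C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou.
The complexity of computing a Nash equilibrium.
\emph{SIAM J. Comput.}, 39(1):195--259, 2009.

\bibitem{Etessami21}
K.~Etessami.
The complexity of computing a (quasi-)perfect equilibrium for an $n$-player extensive form game.
\emph{Games Econ. Behav.}, 125:107--140, 2021.

\bibitem{Glicksberg52}
I.~L. Glicksberg.
A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points.
\emph{Proc. Amer. Math. Soc.}, 3(1):170--174, 1952.

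\bibitem{Hansen19}
K.~A. Hansen.
The real computational complexity of minmax value and equilibrium refinements in multi-player games.
\emph{Theory Comput. Syst.}, 63(7):1554--1571, 2019.

\bibitem{HansenL18}
K.~A. Hansen and T.~B. Lund.
Computational complexity of proper equilibrium.
In \emph{EC}, 2018.

\bibitem{HansenL21}
K.~A. Hansen and T.~B. Lund.
Computational complexity of computing a quasi-proper equilibrium.
In \emph{FCT}, 2021.

\bibitem{HansenMS10}
K.~A. Hansen, P.~B. Miltersen, and T.~B. S{\o}rensen.
The computational complexity of trembling hand perfection and other equilibrium refinements.
In \emph{SAGT}, 2010.

\bibitem{Hirvensalo07}
M.~Hirvensalo.
Improved undecidability results on the emptiness problem of probabilistic and quantum cut-point languages.
In \emph{SOFSEM}, 2007.

\bibitem{KajiiM97}
A.~Kajii and S.~Morris.
The robustness of equilibria to incomplete information.
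\emph{Econometrica}, 65(6):1283--1309, 1997.

\bibitem{Kun16}
G.~Kun.
On sofic approximations of Property (T) groups.
arXiv:1606.04471, 2016.

\bibitem{MiltersenS10}
P.~B. Miltersen and T.~B. S{\o}rensen.
Computing a quasi-perfect equilibrium of a two-player game.
\emph{Econ. Theory}, 42(1):175--192, 2010.

\bibitem{Morris00}
S.~Morris.
Contagion.
\emph{Rev. Econ. Stud.}, 67(1):57--78, 2000.

\bibitem{MorrisU05}
S.~Morris and T.~Ui.
Generalized potentials and robust sets of equilibria.
\emph{J. Econ. Theory}, 124(1):45--78, 2005.

\bibitem{Myerson78}
R.~B. Myerson.
Refinements of the Nash equilibrium concept.
\emph{Int. J. Game Theory}, 7:73--80, 1978.

\bibitem{OyamaT20}
D.~Oyama and S.~Takahashi.
Generalized belief operator and robustness in binary-action supermodular games.
\emph{Econometrica}, 88(2):693--726, 2020.

\bibitem{Paz71}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
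Academic Press, 1971.

\bibitem{Rubinstein89}
A.~Rubinstein.
The electronic mail game: Strategic behavior under ``almost common knowledge''.
\emph{Amer. Econ. Rev.}, 79(3):385--391, 1989.

\bibitem{SaranurakW19}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler.
In \emph{SODA}, 2019.

\bibitem{Selten75}
R.~Selten.
Reexamination of the perfectness concept for equilibrium points in extensive games.
\emph{Int. J. Game Theory}, 4:25--55, 1975.

\bibitem{Sorensen12}
T.~B. S{\o}rensen.
Computing a proper equilibrium of a bimatrix game.
In \emph{EC}, 2012.

\bibitem{Turakainen69}
P.~Turakainen.
Generalized automata and stochastic languages.
\emph{Proc. Amer. Math. Soc.}, 21(2):303--309, 1969.

\bibitem{Ui01}
T.~Ui.
Robust equilibria of potential games.
\emph{Econometrica}, 69(5):1373--1380, 2001.

\bibitem{vanDamme84}
E.~van Damme.
A relation between perfect equilibria in extensive form games and proper equilibria in normal form games.
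\emph{Int. J. Game Theory}, 13:1--13, 1984.

\bibitem{Zhang26}
B.~H. Zhang, I.~Anagnostides, K.~Fragkia, M.-F. Balcan, and T.~Sandholm.
The complexity of proper equilibrium in extensive-form and polytope games.
arXiv:2602.10096, 2026.

\end{thebibliography}

\end{document}
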